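\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\wait}{\operatorname{wait}}
\newcommand{\park}{\operatorname{park}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Weighted Matching in the Sliding Window Model:\\ Below Factor Two in Almost Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
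We study \textsf{Maximum-weight Matching} (\textsf{MWM}) over sliding windows: weighted edges on $n$ vertices arrive one by one, and a heavy matching among the last $L$ of them must be available at all times. Alexandru et al.\ [STACS'23] obtained approximation factor $2+\varepsilon$ with space $\Ot(\sqrt{nL})$ and factor $3+\varepsilon$ with space $\Ot(n)$.

We give a deterministic algorithm for general graphs whose approximation factor is \emph{strictly below} $2$, namely $2-\Omega(1/\log^4 n)$. For polynomially bounded weights it uses $n\cdot 2^{O((\log\log n)^2)}=n^{1+o(1)}$ words, whatever the window length. A different setting of its parameter gives factor $2+o(1)$ with space $\Ot(n)$.

The algorithm runs insertion-only subroutines from a small number of checkpoints, so the run that answers a query has missed the oldest edges of the window. We show that the checkpoints can be chosen so that the missed edges are covered by dual solutions which this run computes later, and that they are in fact covered with a surplus.
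\end{abstract}

\section{Introduction}
A streaming algorithm reads its input once and keeps only a small summary of it. In the \emph{sliding window model} of Datar et al.~\cite{DGIM}, only the last $L$ items of the input matter.

This paper is about \textsf{Maximum-weight Matching} (\textsf{MWM}) in that model. The stream $e_1,e_2,\dots$ consists of weighted edges on a set $V$ of $n$ vertices. After reading $e_t$, an $\alpha$-approximation algorithm reports a matching among the edges $e_j$ with $t-L<j\le t$ whose weight is at least $1/\alpha$ times the optimum for these edges. The resource we measure is space. A bound of $\Ot(n)=n\log^{O(1)}n$ is called \emph{semi-streaming}. In this introduction, the ratio between any two weights is polynomial in $n$.

Crouch et al.~\cite{CMS} gave the first semi-streaming sliding window algorithms for matchings, with factor $3+\varepsilon$ for unweighted \textsf{Maximum Matching} (\textsf{MM}) and factor $9.027$ for \textsf{MWM}. The latter was lowered to $6+\varepsilon$ by Crouch and Stubbs~\cite{CS}, to $3.5+\varepsilon$ by Biabani et al.~\cite{BBM}, and to $3+\varepsilon$ by Alexandru, Dvo\v{r}\'ak, Konrad and Naidu~\cite{ADKN}. The last paper, which is the closest to ours, also achieves factor $2+\varepsilon$ with space $\Ot(\sqrt{nL})$. None of these algorithms reaches the factor $2$ that \textsc{Greedy} attains for \textsf{MM} when edges never expire.

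\paragraph*{Our Results}
We show that almost linear space suffices to pass this factor.

\begin{theorem}[simplified version]\label{thm:main}
\textsf{MWM} on general graphs has a deterministic sliding window algorithm with approximation factor $2-\Omega(1/\log^4 n)$ and space $n\cdot 2^{O((\log\log n)^2)}$.
\end{theorem}

This improves the factor of the $(2+\varepsilon)$-approximation of~\cite{ADKN}, and it replaces the space bound $\Ot(\sqrt{nL})$, which is $\Ot(n^{3/2})$ for $L=n^2$, by $n^{1+o(1)}$. The theorem is one point of a trade-off (Theorem~\ref{thm:tradeoff}). Another point improves on the semi-streaming result of~\cite{ADKN}.

\begin{theorem}[simplified version]\label{thm:semi}
For $0<\varepsilon\le 1/2$, \textsf{MWM} has a deterministic sliding window algorithm with approximation factor $2+\varepsilon$ and space $2^{O(\log^2(1/\varepsilon))}\cdot\Ot(n)$. The space is semi-streaming for $\varepsilon\ge 2^{-\sqrt{\log\log n}}$.
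\end{theorem}

Assadi, Jiang and Xiang~\cite{AJX} proved that no constant factor below $2$ is possible in semi-streaming space, even for \textsf{MM} without expiry. The constant $2$ in Theorem~\ref{thm:semi} is therefore optimal. Our results have two limitations. The space in Theorem~\ref{thm:main} is $n(\log n)^{O(\log\log n)}$, which is slightly more than semi-streaming. We also make no claim about running time, and several steps use exhaustive search within the space bound. Table~\ref{tab} compares the results.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|l}
 & Approximation Factor & Space & Reference\\ \hline
\textsf{MM} & $3+\varepsilon$ & $\Ot(n)$ & Crouch et al.~\cite{CMS}\\ \hline
\textsf{MWM} & $3.5+\varepsilon$ & $\Ot(n)$ & Biabani et al.~\cite{BBM}\\
 & $3+\varepsilon$ & $\Ot(n)$ & Alexandru et al.~\cite{ADKN}\\
 & $2+\varepsilon$ & $\Ot(\sqrt{nL})$ & Alexandru et al.~\cite{ADKN}\\
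 & $2+o(1)$ & $\Ot(n)$ & Theorem~\ref{thm:semi}\\
 & $2-\Omega(1/\log^4 n)$ & $n\cdot 2^{O((\log\log n)^2)}$ & Theorem~\ref{thm:main}
\end{tabular}
\caption{Matching algorithms for sliding windows.}\label{tab}
\end{table}

\paragraph*{Techniques}
Consider first an unweighted bipartite graph, and let $T$ be a minimum vertex cover of the stored edges. At most $|T|$ edges of an optimal matching touch $T$. To get below factor $2$, we must show that the remaining edges, which form a matching $Q$, are noticeably fewer than $|T|$.

As in the smooth histogram technique of Braverman and Ostrovsky~\cite{BO}, we start a run at every time step and discard most runs later. A query is answered by the oldest run that started inside the window. Thus $Q$ consists of \emph{new} edges, which this run has seen, and \emph{old} edges, which it has not.

\smallskip
\textit{New Edges.}
We store a \textsc{Greedy} matching together with some edges from matched to free vertices, an idea used by Konrad et al.~\cite{KMM} to find short augmenting paths. We select these edges by moving tokens along alternating walks of logarithmic length. This bounds the number of new edges by $(1-\Omega(1/\log^2 n))|T|$.

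\smallskip
\textit{Old Edges.}
Each run also maintains a regularized fractional vertex cover of its stored edges. The coordinatewise maximum $Y$ of these covers over time has total value at most about $|T|$ outside $T$. Our main technical lemma says that, among $2^{O(\log^2(1/\delta))}$ runs, there is one whose vector $Y$ also covers the edges that arrived just \emph{before} it started, up to error $O(\delta)$. Its predecessor can then be discarded. The dependence on $\delta$ matters, since we need $1/\delta$ to be polylogarithmic in $n$.

This alone would only give factor $2+\varepsilon$. We apply the lemma a second time, on a shorter time scale and to a blown-up graph, to give \emph{both} endpoints of most old edges a small initial value. Old edges are then covered with a surplus. So either $Q$ has many old edges and the surplus helps, or it has few and the tokens help.

\smallskip
\textit{Weights and Odd Sets.}
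We remove the weights by the graph unfolding of Kao et al.~\cite{KLST}, as used by Bernstein et al.~\cite{BDL}. We then shrink the unfolded graph with a variant of vertex sparsification~\cite{AKLY,BKS}. Odd sets are handled by the standard device of limiting the fractional value of each edge (see, e.g.,~\cite{ABD}).

\paragraph*{Further Related Work}
Without expiry, Paz and Schwartzman~\cite{PS} gave a semi-streaming $(2+\varepsilon)$-approximation for \textsf{MWM}, and Assadi et al.~\cite{ABKL} gave a $(1+o(1))$-approximation for \textsf{MM} with slightly subquadratic space. Li et al.~\cite{LGN} recently extended the factor $3+\varepsilon$ of~\cite{ADKN} to $b$-matchings. Our regularized covers are close in spirit to the matching skeletons of Goel et al.~\cite{GKK}. Jambulapati et al.~\cite{JJST} used regularization to obtain stability in decremental matching. Storing only violated edges and bounding their number by a potential follows Bernstein~\cite{Ber}.

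\paragraph*{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:sub} presents the two subroutines. Section~\ref{sec:core} combines them into a sliding window algorithm for unweighted multigraphs. Section~\ref{sec:weighted} derives the results for \textsf{MWM}, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}
Logarithms are binary and $(x)_+=\max\{x,0\}$. Weights lie in a known range $[w_{\min},w_{\max}]$, and $\sigma=n\cdot w_{\max}/w_{\min}$. A word of memory holds a weighted edge or an integer up to $L+1$.

Sections~\ref{sec:sub} and~\ref{sec:core} concern unweighted loopless multigraphs on a vertex set $U$ of size $N\ge 512$. Edges have names, so parallel edges are distinct, and the same edge may arrive many times. In each time step $t=1,2,\dots$, a possibly empty \emph{batch} of edges arrives. An edge \emph{avoids} $T\subseteq U$ if it has no endpoint in $T$, and $H-T$ is the set of edges of $H$ that avoid $T$. For $y\in\mathbb{R}^U$ and $e=\{u,v\}$, we write $y(e)=y_u+y_v$.

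We use the dual form of Edmonds' matching polytope theorem.

\begin{proposition}[Edmonds~\cite{Edm}]\label{prop:edmonds}
Consider a weighted multigraph whose maximum matching weight is $\mu$. There are numbers $\varphi_v\ge0$ for the vertices and $z_S\ge0$ for the odd vertex sets with $|S|\ge3$ such that $\varphi_u+\varphi_v+\sum_{S\ni u,v}z_S\ge w(e)$ for each edge $e=\{u,v\}$, and $\sum_v\varphi_v+\sum_S z_S(|S|-1)/2=\mu$.
\end{proposition}

\section{Two Insertion-only Subroutines}\label{sec:sub}

\subsection{Greedy with Tokens}
Set
\[
\kappa=\lceil 2\log N\rceil,\qquad s=2^\kappa,\qquad P=32\kappa^2 s,\qquad c_g=(1+g/\kappa)P,\qquad \gamma=\frac{1}{162\kappa^2}.
\]
Algorithm~\ref{alg:tokens} maintains a \textsc{Greedy} matching $M$ and a collection of tokens. Each token has a \emph{source} in $U$ and a \emph{level} in $\{0,\dots,\kappa\}$. It either \emph{waits} at a matched vertex or is \emph{parked} at a free vertex. Let $\wait_z(u,g)$ and $\park_z(u,g)$ count the tokens of source $z$ and level $g$ that wait or are parked at $u$, and let $\park(u,g)=\sum_z\park_z(u,g)$.

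\begin{algorithm}[ht]
\caption{\textsc{Greedy with Tokens} ($\cG$)}\label{alg:tokens}
\begin{algorithmic}[1]
\For{each arriving edge $e$}
 \If{both endpoints of $e$ are free}
  \State Store $e$ and add it to $M$
  \State The tokens parked at either endpoint now wait at the other one, with unchanged levels
  \State At each endpoint $z$, create $P$ waiting tokens of source $z$ and level $0$
 \ElsIf{$e=\{u,a\}$ with $u$ matched and $a$ free}
  \For{$g=0,\dots,\kappa-1$}
   \State Let $m_z=\min\{\wait_z(u,g),\ 2^{-g-1}P-\park_z(a,g+1)\}$ for each source $z$
   \If{$\park(a,g+1)\le c_{g+1}-s$ and $\sum_z m_z\ge s$}\label{ln:test}
    \State Store $e$
    \State Go through the sources in a fixed order, taking $m_z$ level-$g$ tokens of source $z$ from $u$, and stop as soon as $s$ tokens are taken
    \State Park these $s$ tokens at $a$ with level $g+1$
   \EndIf
  \EndFor
 \EndIf
\EndFor
\end{algorithmic}
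\end{algorithm}

\begin{lemma}\label{lem:tokens}
Algorithm $\cG$ can be implemented with $O(N\log^3N)$ words. If $T$ is a vertex cover of its stored edges and $Q$ is a matching of stream edges that avoid $T$, then $|Q|\le(1-\gamma)|T|$.
\end{lemma}

\begin{proof}
A vertex receives waiting tokens only at the moment it is matched, and parked tokens stay in place until then. Hence a vertex never holds more than $c_g\le2P$ tokens of level $g$, and at most $2^{-g}P$ of them share a source.

\subparagraph{Approximation.}
Let $\Delta=|T|-|Q|$. Call a vertex $u$ \emph{good} if it is matched in the final $M$ and has a $Q$-edge whose other endpoint, its \emph{partner}, remains free. Let $G$ be the number of good vertices. At most $|M|\le|T|$ matched vertices lie outside $T$, and every edge of $Q$ has a matched endpoint. Thus $G+2(|Q|-G)\le|T|$, that is,
\[
|T|\le G+2\Delta .
\]
The $M$-mates of the good vertices lie in $T$. Let $T_0$ be the rest of $T$, so that $|T_0|\le2\Delta$. The number of sources that are not good is $2|M|-G\le G+4\Delta$.

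A token with a good source is \emph{lost} if it is ever parked in $T_0$, and \emph{clean} otherwise. The number $A$ of lost tokens satisfies $A\le|T_0|\cdot 2\kappa P\le4\kappa\Delta P$. A clean token that leaves a good vertex does so along a stored edge, so it is parked in $T\setminus T_0$ and later waits at a good vertex again. Therefore clean tokens are never parked at partners, and they all end up waiting at good vertices. At most $GN2^{-\kappa}P\le GP/(16\kappa)$ of them end on level $\kappa$.

Now fix a good vertex $u$ with partner $a$, and a level $g<\kappa$. The edge $\{u,a\}$ of $Q$ avoids $T$, so it was not stored. It arrived when $u$ was already matched, and the test in Line~\ref{ln:test} failed. Afterwards the counts at $u$ only decrease and those at $a$ only increase, so the test also fails for the final counts. There are two cases.
\begin{itemize}
\item If $\park(a,g+1)>c_{g+1}-s$, then the number of level-$g$ tokens at $u$ is at most $c_g\le(1-\frac1{4\kappa})\park(a,g+1)$. Here we used $c_{g+1}-s-c_g\ge P/(2\kappa)$.
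\item Otherwise $\sum_z m_z<s$. Since $\wait_z(u,g)\le2^{-g}P$, we have $\wait_z(u,g)\le2m_z+2\park_z(a,g+1)$. Sum this over the good sources $z$. The number of clean level-$g$ tokens at $u$ is then at most $2s$ plus twice the number of lost tokens of level $g+1$ at $a$.
\end{itemize}
Partners are distinct, and together they hold at most $(G+4\Delta)P+A$ tokens. Counting all tokens with good sources gives
\[
GP\le A+\frac{GP}{16\kappa}+\Bigl(1-\frac1{4\kappa}\Bigr)\bigl((G+4\Delta)P+A\bigr)+2s\kappa G+2A .
\]
As $2s\kappa=P/(16\kappa)$, this yields $G/(8\kappa)\le4A/P+4\Delta\le20\kappa\Delta$. Hence $|T|\le G+2\Delta\le162\kappa^2\Delta$, as claimed.

\subparagraph{Space.}
There are at most $NP$ tokens, and each changes level at most $\kappa$ times. So the test succeeds at most $NP\kappa/s=32\kappa^3N$ times. We do not store the counts, only a chronological log of the insertions into $M$ and of the successful tests. For a test, the log holds the edge, the level, the last source used and the number of tokens taken from that source. The counts of any single source can be recomputed from the log with $O(N\kappa)$ words. Doing this for one source after another suffices to evaluate a test and to write its log entry.
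\end{proof}

\subsection{Regularized Covers}
Let $\delta\le1/16$ be the reciprocal of a power of two, and let $\zeta=\delta^7$. For an edge set $H$ and a vector $y\ge0$, define
\[
\Psi_H(y)=\sum_{v\in U}\Bigl(y_v+\frac\delta2y_v^2\Bigr)+\delta\sum_{e\in H}(1-y(e))_+ .
\]
Let $F$ be the minimum value and $y$ the unique minimizer. Then $y\in[0,1]^U$, and the all-$\frac12$ vector shows that $F\le N$. By strong convexity,
\begin{equation}\label{eq:convex}
\Psi_H(\tilde y)\ge F+\tfrac\delta2\|\tilde y-y\|_2^2\qquad\text{for all }\tilde y\ge0 .
\end{equation}
The optimality conditions provide numbers $x_e\in[0,\delta]$ for $e\in H$ such that, with $x(v)=\sum_{e\ni v}x_e$,
\begin{equation}\label{eq:kkt}
\begin{gathered}
x_e=\delta\ \text{ if }y(e)<1,\qquad x_e=0\ \text{ if }y(e)>1,\\
x(v)\le1+\delta y_v,\ \text{ with equality if }y_v>0 .
\end{gathered}
\end{equation}
The vector $y$ can be computed and stored with $O(N)$ additional words (Appendix~\ref{app}). The vector $x$ is used only in the analysis.

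An \emph{instance of $\cC$} starts with $H=\emptyset$. In each step it is offered a \emph{pool} of edges. While some pool edge $e\notin H$ has $y(e)<1-\zeta$, it inserts $e$ into $H$ and recomputes $y$. We write $H(t)$, $F(t)$, $y(t)$ and $x(t)$ for the values at the end of step $t$. By construction,
\begin{equation}\label{eq:pool}
\text{every edge $e$ in the pool of step $t$ has } e\in H(t)\text{ or }y(t)(e)\ge1-\zeta .
\end{equation}

\begin{lemma}\label{lem:size}
An instance of $\cC$ inserts at most $h=16N\delta^{-15}$ edges, and $\sum_t\|y(t)-y(t-1)\|_1\le2h$.
\end{lemma}

\begin{proof}
Suppose that inserting $e$ changes $(y,x)$ to $(\tilde y,\tilde x)$. If $\tilde y(e)\le1-\zeta/2$, then $F$ grows by at least $\delta\zeta/2$. Otherwise $\|\tilde y-y\|_2^2\ge\zeta^2/8$, and $F$ grows by at least $\delta\zeta^2/16$ by~\eqref{eq:convex}. The first claim follows from $F\le N$.

Let $\chi_v\in\{-1,0,1\}$ be the sign of $\tilde y_v-y_v$, and put $x_e=0$ for the new edge. By~\eqref{eq:kkt},
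\[
\delta\|\tilde y-y\|_1\le\sum_v\chi_v\bigl(\tilde x(v)-x(v)\bigr)=\sum_{e'}\chi(e')(\tilde x_{e'}-x_{e'}).
\]
If $e'\ne e$ and $\chi(e')>0$, then $\tilde y(e')>y(e')$ and hence $\tilde x_{e'}\le x_{e'}$. The case $\chi(e')<0$ is symmetric. So only the term of $e$ can be positive, and it is at most $2\delta$. Each insertion thus moves $y$ by at most $2$.
\end{proof}

We bound the value of the covers outside a set $T$ by means of flows.

\begin{definition}[Flow]
A \emph{flow} $f$ on an edge set $H$ assigns a value in $[0,\delta]$ to both orientations of each edge, so that every vertex receives at most $1+\delta$. Conservation is not required. The amount sent by $v$ is denoted by $\out_f(v)$.
\end{definition}

Whatever is sent from outside $T$ either enters $T$ or uses an edge of $H-T$. Hence
\begin{equation}\label{eq:flow}
\sum_{v\notin T}\out_f(v)\le(1+\delta)|T|+2\delta|H-T| .
\end{equation}
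The next lemma shows that one flow pays for all covers computed during a time interval, while retaining part of a given initial flow.

\begin{lemma}\label{lem:chain}
Consider an instance of $\cC$ and times $t^*\le t$, and let $Y_v=\max_{t^*\le\tau\le t}y_v(\tau)$. Let $f_0$ be a flow on a set $H_0$ that is contained in the pool of every step in $[t^*,t]$. Then there is a flow $f$ on $H(t)\cup H_0$ with
\[
\out_f(v)\ge Y_v+(1-\zeta-Y_v)_+\cdot\out_{f_0}(v)\qquad\text{for all }v\in U.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$. Call $u$ \emph{active} if $Y_u>\theta$ and \emph{idle} if $Y_u<\theta-\zeta$. For an active $u$, let $\tau_u$ be the last time in $[t^*,t]$ with $y_u(\tau_u)>\theta$. This vertex sends $x_e(\tau_u)$ along each incident edge $e\in H(\tau_u)$, which is at least $1$ in total by~\eqref{eq:kkt}. Idle vertices send what they send in $f_0$. All other vertices send nothing.

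We check that each vertex $v$ receives at most $1+\delta$. This is clear if no active vertex sends a positive amount to $v$. Otherwise let $\tau$ be the largest $\tau_u$ among those that do. Then $y_v(\tau)<1-\theta$ by~\eqref{eq:kkt}. Consider any edge $e$ on which some $u$ sends a positive amount to $v$.
\begin{itemize}
\item If $u$ is active and $\tau_u=\tau$, then the amount is $x_e(\tau)$.
\item If $u$ is active and $\tau_u<\tau$, then $e\in H(\tau)$ and $y_u(\tau)\le\theta$. So $y(\tau)(e)<1$ and $x_e(\tau)=\delta$.
\item If $u$ is idle, then $y(\tau)(e)<1-\zeta$. So $e\in H(\tau)$ by~\eqref{eq:pool}, and again $x_e(\tau)=\delta$.
\end{itemize}
In all cases the amount is at most $x_e(\tau)$, so $v$ receives at most $1+\delta$. Let $f$ be the average of these flows over a uniformly random $\theta$. A vertex $u$ is active with probability $Y_u$ and idle with probability $(1-\zeta-Y_u)_+$, which gives the bound.
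\end{proof}

\section{Sliding Window Algorithm for Unweighted Multigraphs}\label{sec:core}
In this section we first show how to find a run that can be discarded. We then state the algorithm and analyze it.

\subsection{Discarding a Checkpoint}
A \emph{family} consists of \emph{checkpoints} $1,\dots,k$ with times $t_1<\dots<t_k$, and of one instance of $\cC$ per checkpoint. Instance $p$ is created at the end of step $t_p$, and its values carry the superscript $p$. In every step the instances are updated from the youngest to the oldest. The pool of instance $p$ contains the current batch, the sets $H^j$ for all $j>p$, and possibly further edges that arrived after $t_p$. Checkpoints may be deleted, and the remaining ones are then renumbered.

We call $(t_j,t_{j+1}]$ the $j$th \emph{block}. For all $i\le j$, the family records $y^i(t_j)$ and the coordinatewise maximum of $y^i$ over block $j$. For every stored edge it records the block of its last arrival. These records are easily updated when two blocks merge.

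\begin{lemma}\label{lem:stable}
For checkpoints $i\le j$ and every time $t\ge t_j$,
\[
\sum_v\bigl(y^i_v(t)-y^j_v(t)\bigr)_+^2\le\frac2\delta\bigl(F^i(t)-F^j(t)+\zeta N\bigr).
\]
In particular, $F^j(t)\le F^i(t)+\zeta N$.
\end{lemma}

\begin{proof}
Obtain $\tilde y$ by adding $\zeta/2$ to every coordinate of $y^i(t)$. By~\eqref{eq:pool}, all edges $e\in H^j(t)\setminus H^i(t)$ have $\tilde y(e)\ge1$. Hence $\Psi_{H^j(t)}(\tilde y)\le F^i(t)+\zeta N$. Now apply~\eqref{eq:convex} to $H^j(t)$ and use $\tilde y\ge y^i(t)$.
\end{proof}

Set
\[
d=4\log(1/\delta),\quad R=\delta^{-7},\quad B=\delta^{-9},\quad \Lambda=128\,\delta^{-18},\quad K=B^d\Lambda=2^{O(\log^2(1/\delta))},
\]
and note that $d\le1/\delta$. The following lemma is the main step of the paper.

\begin{lemma}\label{lem:prune}
Let $\ell\ge2$, and let $J$ be a set of $\ell K$ consecutive checkpoints. For $p\in J$ put
\[
Y^p_v=\max\{y^p_v(t_j): j\in J,\ j\ge p+\ell\},
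\]
where an empty maximum is $0$. From the records one can compute sets $X_p\subseteq U$, for $p\in J$, of average size at most $14\delta N$ and with the following property. If $X_p\ne U$, then $p-2$ and $p+\ell$ belong to $J$, and $Y^p(e)\ge1-7\delta$ for every edge $e$ that avoids $X_p$ and whose last arrival so far lies in $I_p=(t_{p-2},t_{p+\ell}]$.
\end{lemma}

\begin{proof}
Split $J$ recursively into $B$ equal intervals, $d$ times. This gives an ordered tree whose leaves are intervals of $\ell\Lambda$ checkpoints. The \emph{ancestors} of $p$ are the nodes of depths $1,\dots,d$ that contain $p$. Call $p$ \emph{regular} if $p+\ell\in J$ and each ancestor has at least $R+1$ siblings to its left.

Let $p$ be regular and let $r\in\{2,\dots,R+1\}$. Let $C_j$ be the sibling $r$ places to the left of the depth-$j$ ancestor, and let $i_j$ be the first checkpoint of $C_j$. A whole node lies between $C_j$ and $p$, so every $q\in C_j$ has $q+\ell\le p$. Therefore
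\begin{equation}\label{eq:past}
y^q_v(t_p)\le Y^q_v\qquad\text{for all }q\in C_j\text{ and }v\in U.
\end{equation}
Say that $v$ \emph{overshoots} at depth $j$ if $y^{i_j}_v(t)>Y^p_v+3\delta$ for some $t\in I_p$. Let $X_{p,r}$ consist of
\begin{itemize}
\item the endpoints of the edges in $H^{i_1}\cup\dots\cup H^{i_d}$ whose last arrival lies in $I_p$, and
\item the vertices that overshoot at $d/2$ or more depths.
\end{itemize}
For irregular $p$ let $X_{p,r}=U$. Finally, let $X_p$ be a smallest of the sets $X_{p,r}$. All these sets are determined by the records.

\subparagraph{Covering.}
Let $p$ be regular, and suppose that $e$ avoids $X_{p,r}$ and last arrived at time $t\in I_p$. Each instance $i_j$ was offered $e$ at time $t$, and none has stored it. So $y^{i_j}(t)(e)\ge1-\zeta$ for all $j$. At some depth neither endpoint of $e$ overshoots, and thus $Y^p(e)\ge1-\zeta-6\delta\ge1-7\delta$.

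\subparagraph{Size.}
Choose $p$ and $r$ independently and uniformly. We bound $\mathbb{E}|X_{p,r}|$ by four contributions.

\emph{(i) Irregular checkpoints.} The probability that $p$ is irregular is at most $d(R+1)/B+1/\Lambda\le3\delta$. This contributes $3\delta N$. In the remaining parts we count vertices only for regular $p$.

\emph{(ii) Stored edges and changes during $I_p$.} Call $v$ \emph{unsteady} if $y_v^{i_j}(t)>y_v^{i_j}(t_p)+\delta$ for some $j$ and some $t\in I_p$. Condition on $r$ and on the leaf containing $p$, which fixes $i_1,\dots,i_d$. A given step lies in at most $\ell+2\le2\ell$ of the intervals $I_p$, so it lies in $I_p$ with probability at most $2/\Lambda$. By Lemma~\ref{lem:size}, the expected number of vertices that are unsteady or fall under the first item above is at most
\[
d\cdot\frac2\Lambda\Bigl(\frac{2h}\delta+2h\Bigr)\le\frac{8h}{\delta^2\Lambda}=\delta N .
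\]

\emph{(iii) Rare values.} Fix $v$ and $r$, and give each $q\in J$ the color $\lfloor Y^q_v/\delta\rfloor$. There are at most $2/\delta$ colors. A node is \emph{thin} for a color if less than a $\delta^2$ fraction of its checkpoints have that color. Call $v$ \emph{rare} if, for the color of $p$, some ancestor of $p$ is thin or at least $d/2$ of the nodes $C_j$ are thin.

Fix a color. Its maximal thin nodes are disjoint. So the probability that $p$ has this color and has a thin ancestor is at most $\delta^2$.

Next, generate $p$ by a random descent from the root. Call a step of the descent a \emph{hit} if it enters a node that is not thin, but whose sibling $r$ places to the left exists and is thin. If a fraction $\beta$ of the children of the current node are thin, then the probability $\beta'$ of a hit is at most $\beta$. We claim that the probability of making at least $a$ hits and never entering a thin node is at most $2^{-a}$. This follows by induction on the height of the current node, because
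\[
\beta'2^{-(a-1)}+(1-\beta-\beta')2^{-a}\le2^{-a}.
\]
For $a=d/2$ the bound equals $\delta^2$. Summing both bounds over the colors shows that $v$ is rare with probability at most $4\delta$. This contributes $4\delta N$.

\emph{(iv) The remaining vertices.} Suppose that $v$ overshoots at $d/2$ or more depths and is neither unsteady nor rare. Then it overshoots at a depth $j$ where $C_j$ is not thin for the color of $p$. For this $j$ we have $y^{i_j}_v(t_p)>Y^p_v+2\delta$. By~\eqref{eq:past}, at least a $\delta^2$ fraction of the checkpoints $q\in C_j$ have $y^q_v(t_p)<Y^p_v+\delta$. So the average of $(y^{i_j}_v(t_p)-y^q_v(t_p))_+^2$ over $q\in C_j$ is at least $\delta^4$.

Let $i'_j$ be the first checkpoint after $C_j$. Apply Lemma~\ref{lem:stable} to the pairs $(i_j,q)$ and $(q,i'_j)$. It shows that the number of such vertices for depth $j$ is at most
\[
2\delta^{-5}\bigl(F^{i_j}(t_p)-F^{i'_j}(t_p)+2\zeta N\bigr).
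\]
For fixed $p$ and $j$, the differences telescope as $r$ varies, so their average is at most $N/R$. All depths together contribute at most $2d\delta^{-5}(1/R+2\zeta)N\le6\delta N$.

The four contributions add up to $14\delta N$.
\end{proof}

\subsection{The Algorithm}
Let $b\ge16$ be a power of two, and set $\delta=b^{-6}/512$. The \emph{blow-up} of the stream has vertex set $\hat U=U\times\{0,\dots,b\}$. It replaces each edge $e=\{u,v\}$ by the $2b$ edges
\[
\{(v,0),(u,i)\}\quad\text{and}\quad\{(u,0),(v,i)\},\qquad 1\le i\le b .
\]
Their names include the name of $e$, and we say that $e$ \emph{underlies} them.

Algorithm~\ref{alg:window} keeps two families with common checkpoints, one for the stream and one for its blow-up. Symbols with a hat refer to the second family. Each checkpoint also has an instance of $\cG$.

\begin{algorithm}[ht]
\caption{\textsc{Unweighted Sliding Window Algorithm}}\label{alg:window}
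\textbf{Input:} A stream of batches of at most $N$ edges each, and a window of $L$ steps

\textbf{Initialization:} One checkpoint with time $t_1=0$ and empty instances $\cG_1,\hat\cC_1,\cC_1$

\textbf{Streaming:}
\begin{algorithmic}[1]
\For{each step $t$ with batch $E_t$}
 \For{each checkpoint $p$, from the youngest to the oldest}
  \State Feed $E_t$ to $\cG_p$
  \State Offer $\hat\cC_p$ the blow-up of $E_t$ and all $\hat H^j$ with $j>p$
  \State Offer $\cC_p$ the batch $E_t$, all $H^j$ with $j>p$, and the edges underlying $\hat H^p$\label{ln:pool}
 \EndFor
 \State Create a checkpoint with time $t$ and empty instances
 \If{there are $2K^2$ checkpoints}
  \State Apply Lemma~\ref{lem:prune} to the first family, with $\ell=2K$, to obtain sets $X_p$
  \State Split the checkpoints into $K$ groups of $2K$ consecutive ones
  \State Apply Lemma~\ref{lem:prune} to the second family in each group, with $\ell=2$, to obtain sets $\hat X_p$
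  \State Select $p$ minimizing $|X_p|+|\hat X_p|$, and delete checkpoint $p-1$\label{ln:delete}
 \EndIf
 \State Let $p$ be the oldest checkpoint with $t_p\ge t-L$
 \State \textbf{report} the union $H$ of $H^p$, the edges underlying $\hat H^p$, and the edges stored by $\cG_p$
\EndFor
\end{algorithmic}
\end{algorithm}

The checkpoint selected in Line~\ref{ln:delete} satisfies
\begin{equation}\label{eq:X}
|X_p|+|\hat X_p|\le14\delta(b+2)N\le28\delta bN<N .
\end{equation}
So the conclusion of Lemma~\ref{lem:prune} holds for it in both families. In particular $p\ge3$, and the first checkpoint is never deleted.

The following guarantee allows $T$ to miss some reported edges. We will need this for odd sets.

\begin{theorem}\label{thm:core}
Algorithm~\ref{alg:window} uses $2^{O(\log^2b)}N\log^3N$ words, and the reported set $H$ consists of edges of the current window. Let $T\subseteq T'\subseteq U$, where $T'$ is a vertex cover of $H$. Let $Q$ be a matching of window edges that avoid $T$ and do not belong to $H$. Then
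\[
|Q|\le\Bigl(1-\frac\gamma{5b}+\frac1{b^2}\Bigr)|T|+\frac{|T'\setminus T|}{b}+\frac{|H-T|}{b^6}+\frac N{b^5}.
\]
\end{theorem}

\begin{proof}
Let the window be $(a,t]$, where $a=\max\{t-L,0\}$, and let $p$ be the reporting checkpoint. Every edge of $H$ has arrived after $t_p\ge a$, so it lies in the window.

\subparagraph{Approximation.}
Put $D=|T'\setminus T|$. All but at most $D$ edges of $Q$ avoid $T'$. Call such an edge \emph{new} if it has arrived after $t_p$, and \emph{old} otherwise. By Lemma~\ref{lem:tokens}, at most $(1-\gamma)|T'|$ edges are new. So the set $Q_{\rm old}$ of old edges satisfies
\begin{equation}\label{eq:old}
|Q_{\rm old}|\ge|Q|-(1-\gamma)|T|-2D .
\end{equation}

If $t_p=a$, put $t^*=t_p$ and $X=\hat X=\emptyset$. Otherwise the predecessor of $p$ has a time smaller than $a$, so $p$ has been selected in Line~\ref{ln:delete}. Consider the last time this happened. In the numbering of that moment, put $t^*=t_{p+2K}$, $X=X_p$ and $\hat X=\hat X_p$. The checkpoint then numbered $p-2$ is the present predecessor of $p$, so its time is smaller than $a$. In both cases define
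\[
Y_v=\max_{t^*\le\tau\le t}y^p_v(\tau)\quad(v\in U),\qquad
\hat Y_v=\max_{t_p\le\tau\le t^*}\hat y^p_v(\tau)\quad(v\in\hat U).
\]
In the second case these vectors dominate the vectors $Y^p$ and $\hat Y^p$ of Lemma~\ref{lem:prune}. For $\hat Y$ this holds because the group of $p$ ends before checkpoint $p+2K$. We obtain two facts.
\begin{enumerate}
\item[(A)] Every $e\in Q$ that avoids $X$ has $Y(e)\ge1-7\delta$. If the last arrival of $e$ is after $t^*$, this follows from~\eqref{eq:pool} and $e\notin H$. Otherwise it follows from Lemma~\ref{lem:prune}.
\item[(B)] If an old edge underlies $\hat e$ and $\hat e$ avoids $\hat X$, then $\hat Y(\hat e)\ge1-7\delta$, again by Lemma~\ref{lem:prune}. (There are no old edges when $t_p=a$.)
\end{enumerate}

Apply Lemma~\ref{lem:chain} to $\hat\cC_p$ on $[t_p,t^*]$, with $H_0=\emptyset$. This gives a flow $\hat f$ on $\hat H^p(t^*)$ with $\out_{\hat f}\ge\hat Y$. Call $v\in U$ \emph{supplied} if $\hat Y_{(v,0)}\ge1/4$.

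We claim that at most $|\hat X|+3|T'|/b$ old edges have an endpoint that is not supplied. Set aside the at most $|\hat X|$ old edges whose blow-up touches $\hat X$. Let $\{u,v\}$ be one of the others, with $v$ not supplied. By (B), each of $(u,1),\dots,(u,b)$ sends at least $1/2$ in $\hat f$. Since $u\notin T'$ and $T'$ covers $H$, all of this enters $T'\times\{0\}$. That set receives at most $(1+\delta)|T'|$ in total, and the claim follows.

We now project $\hat f$ to a flow $f_0$ on $U$. Along $e=\{u,v\}$, let $v$ send the average, over $1\le i\le b$, of what $(v,0)$ sends to $(u,i)$ on the corresponding edge of the blow-up. Averaging preserves both constraints of a flow, and every supplied vertex has $\out_{f_0}(v)\ge1/(4b)$. By Line~\ref{ln:pool}, the edges used by $f_0$ are in the pool of $\cC_p$ from step $t^*$ on. Lemma~\ref{lem:chain} for $\cC_p$ on $[t^*,t]$ therefore gives a flow $f$ on $H$.

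Let $e=\{u,v\}\in Q$ avoid $X$. By (A), its endpoints send at least $1-7\delta$ in $f$. If both are supplied, they send at least
\[
Y(e)+\frac{2-2\zeta-Y(e)}{4b}\ge1-7\delta+\frac1{4b}.
\]
We sum over $Q$ and apply~\eqref{eq:flow}:
\[
(1-7\delta)(|Q|-|X|)+\frac{|Q_{\rm old}|-|X|-|\hat X|-3|T'|/b}{4b}\le(1+\delta)|T|+2\delta|H-T| .
\]
Substituting~\eqref{eq:X}, \eqref{eq:old} and $|T'|=|T|+D$, and using $|Q|,|T|\le N$, we get
\[
\Bigl(1+\frac1{4b}\Bigr)|Q|\le\Bigl(1+\frac{1-\gamma}{4b}+\frac3{4b^2}\Bigr)|T|+\frac Db+2\delta|H-T|+64\delta bN .
\]
The stated bound follows on dividing by $1+\frac1{4b}$, since $4b+1\le5b$.

\subparagraph{Space.}
There are at most $2K^2$ checkpoints. Each needs $O(N\log^3N)$ words for $\cG$, $O(bN\delta^{-15})$ words for the two instances of $\cC$, and $O(K^2bN)$ words for the records. Instead of $t_p$ we store $\min\{t-t_p,L+1\}$. As $K=2^{O(\log^2b)}$, the bound follows.
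\end{proof}

\section{Sliding Window Algorithm with Factor Below Two}\label{sec:weighted}
We now return to a weighted stream on $V$. For a power of two $b\ge16$, set
\[
\varepsilon=b^{-2},\qquad m=b^2n,\qquad N=4b^2m,\qquad U=\mathbb{Z}_N .
\]
For a map $\pi:V\to\mathbb{Z}_N$ and an integer $\lambda\ge0$, write $\pi[v,\lambda]=\{\pi(v)+1,\dots,\pi(v)+\lambda\}$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:hash}
There is a list of $O(b^2\log(nb))$ maps $\pi$ with the following property. Let $\lambda_v\in\{0,\dots,m\}$, for $v\in V$, have sum at most $2m$. Then, for some $\pi$ in the list, the intervals $\pi[v,\lambda_v]$ become pairwise disjoint after removing intervals of total length at most $4n$. The list can be found deterministically, in space proportional to its size.
\end{lemma}

The algorithm rounds every weight down to the form $w_{\min}(1+\varepsilon)^i$ and identifies edges with equal endpoints and equal rounded weight. It uses $O(\log\sigma)$ scaling factors, spaced by factors of two, so that one of them puts the rounded optimum of any given window into $(m/2,m]$.

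For each scaling factor and each map $\pi$ in the list, it runs Algorithm~\ref{alg:window} on the following stream. An input edge $e=\{u,v\}$, with $u<v$ and scaled rounded weight $w\le m$, becomes the batch of \emph{copies}
\[
\{\pi(u)+j,\ \pi(v)+\lfloor w\rfloor+1-j\},\qquad 1\le j\le\lfloor w\rfloor ,
\]
where the $j$th copy has the name $(e,j)$ and loops are omitted. An edge with $w>m$ becomes an empty batch. Each stored copy carries the most recent input edge that produced it. The output is a maximum-weight matching among the input edges carried by all the reported sets. These edges lie in the window.

\begin{theorem}\label{thm:tradeoff}
For every power of two $b\ge16$, \textsf{MWM} has a deterministic sliding window algorithm that uses $2^{O(\log^2b)}\cdot n\log^4n\cdot\log\sigma$ words and has approximation factor at most
\[
2-\frac{2^{-17}}{b\log^2(nb)}+\frac{67}{b^2}.
\]
\end{theorem}

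\begin{proof}
We analyze the algorithm just described.

\subparagraph{Approximation.}
Fix a window, and use the scaled rounded weights for which its optimal matching $M^*$ has weight $\OPT\in(m/2,m]$. Put $\lambda_v=\lfloor w(e)\rfloor$ if $v$ is an endpoint of $e\in M^*$, and $\lambda_v=0$ otherwise. Take the map $\pi$ from Lemma~\ref{lem:hash}, and drop each edge of $M^*$ that has an endpoint whose interval is removed. The copies of the remaining edges form a matching $Q^*$ on $U$ with
\[
|Q^*|\ge\OPT-5n .
\]

Let $H$ be the set reported for this scaling factor and this map. Let $\bar H$ be the set of weighted edges with a copy in $H$, and let $\ALG$ be its maximum matching weight. Take $\varphi$ and $z$ from Proposition~\ref{prop:edmonds} for $\bar H$. For each set $S$ with $|S|>b^2$, add $z_S/2$ to $\varphi_v$ for all $v\in S$, and then set $z_S=0$. This preserves the edge constraints. With $\Phi=\sum_v\varphi_v$ and $Z=\sum_Sz_S(|S|-1)/2$, we now have
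\[
\Phi+Z\le(1+\varepsilon)\ALG .
\]
Write $z_{uv}=\sum_{S\ni u,v}z_S$ and $\varphi'_v=\varphi_v+\frac12\sum_{S\ni v}z_S$, and define
\[
T=\bigcup_v\pi\bigl[v,\lceil\varphi_v\rceil\bigr],\qquad T'=\bigcup_v\pi\bigl[v,\lceil\varphi'_v\rceil\bigr].
\]
Then $|T|\le\Phi+n$ and $|T'\setminus T|\le\frac32Z+n$.

Consider an edge $\{u,v\}\in\bar H$ of weight $w$. Its $j$th copy can avoid $T$ only if $\lceil\varphi_u\rceil<j\le\lfloor w\rfloor-\lceil\varphi_v\rceil$. So at most $(w-\varphi_u-\varphi_v)_+\le z_{uv}$ of its copies avoid $T$. The same calculation with $\varphi'$ shows that $T'$ covers $H$.

If $w$ is the largest weight on the pair $\{u,v\}$ in $\bar H$, then the other weights on this pair have the form $w(1+\varepsilon)^{-i}$. Such an edge has at most $(1+\varepsilon)^{-i}z_{uv}$ copies that avoid $T$. Hence
\[
|H-T|\le2b^2\sum_{\{u,v\}}z_{uv}=2b^2\sum_Sz_S\binom{|S|}2\le2b^4Z .
\]

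At most $|T|$ edges of $Q^*$ touch $T$. At most $\sum_{\{u,v\}\in M^*}z_{uv}\le Z$ of them lie in $H-T$. Theorem~\ref{thm:core} applies to the rest. With $\alpha=2-\gamma/(5b)+\varepsilon\in[\frac32,3]$, we obtain
\begin{align*}
\OPT-5n&\le\alpha(\Phi+n)+Z+\frac{\frac32Z+n}b+\frac{2Z}{b^2}+\frac{4n}b\\
&\le\alpha(\Phi+Z)+4n &&\text{since }b\ge16\\
&\le\alpha(1+\varepsilon)\ALG+4n .
\end{align*}
Moreover $9n=9\varepsilon m\le18\varepsilon\,\OPT$, and rounding the weights loses another factor of $1+\varepsilon$. Since $\varepsilon\le1/256$, the approximation factor is at most
\[
\alpha\cdot\frac{(1+\varepsilon)^2}{1-18\varepsilon}\le\alpha(1+22\varepsilon)\le2-\frac\gamma{5b}+\frac{67}{b^2}.
\]
Finally, $\kappa=\lceil2\log(4b^4n)\rceil\le12\log(nb)$, so $\gamma/5\ge2^{-17}/\log^2(nb)$.

\subparagraph{Space.}
There are $O(b^2\log(nb)\log\sigma)$ runs of Algorithm~\ref{alg:window}. By Theorem~\ref{thm:core}, each uses $2^{O(\log^2b)}n\log^3n$ words. The list of maps and the computation of the output fit in the same total space.
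\end{proof}

For Theorem~\ref{thm:main}, choose $b=\Theta(\log^2n)$ with $b\ge134\cdot2^{17}\log^2(nb)$. The factor is then at most $2-2^{-18}/(b\log^2(nb))=2-\Omega(1/\log^4n)$, and the space is $n\cdot2^{O((\log\log n)^2)}\log\sigma$ words. For Theorem~\ref{thm:semi}, choose the smallest admissible $b$ for which $67/b^2$ is at most the desired error.

\section{Conclusion}\label{sec:concl}
We showed that a matching of more than half the optimal weight can be maintained over a sliding window deterministically, with $n(\log n)^{O(\log\log n)}$ words for polynomially bounded weights.

Is factor $2$, or anything smaller, possible in semi-streaming space? We were not able to decide this. The only obstacle in our proof is the value of $K$ in Lemma~\ref{lem:prune}, and a version of that lemma with $K$ polynomial in $1/\delta$ and $\log n$ would give a positive answer. It would also be interesting to obtain our guarantees with small update time.

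\appendix
\section{More on the Implementation}\label{app}

\paragraph*{Computing the regularized cover.}
We show that every coordinate of the minimizer $y$ of $\Psi_H$ is a fraction with denominator at most $N$. Consider a connected component, possibly a single vertex, of the graph formed by the edges of $H$ with $y(e)=1$. Along its edges the values alternate between some $\theta$ and $1-\theta$. If $\theta\in\{0,\frac12,1\}$, we are done. Otherwise the component is bipartite, with $n_1$ vertices of value $\theta$ and $n_2$ vertices of value $1-\theta$. Its edges contribute the same total $x$-value to both sides. By~\eqref{eq:kkt}, every other edge has $x_e\in\{0,\delta\}$, so
\[
n_1(1+\delta\theta)-n_2\bigl(1+\delta(1-\theta)\bigr)\in\delta\mathbb{Z}.
\]
Since $1/\delta$ is an integer, $(n_1+n_2)\theta$ is an integer, as required.

The minimizer can thus be found by enumerating all vectors of such fractions. Their objective values have a common denominator with $O(N\log N+\log(1/\delta))$ bits, so they can be compared exactly. All other numbers used in Sections~\ref{sec:sub} and~\ref{sec:core}, apart from the ages of checkpoints, have $O(\log(N/\delta))$ bits. We counted such a number as $O(1)$ words. Any resulting factor of $O(\log b)$ is absorbed by the bounds of Theorems~\ref{thm:core} and~\ref{thm:tradeoff}.

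\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Choose $\rho=\lceil3b^2\ln(3nm)\rceil$ maps independently and uniformly at random. Fix a sequence $(v_1,\lambda_1),\dots,(v_i,\lambda_i)$ with distinct vertices, with $m\ge\lambda_1\ge\dots\ge\lambda_i\ge1$, and with total length at most $2m$. A \emph{collision} is a pair of a map $\pi$ and an index $j\le i$ such that $\pi[v_j,\lambda_j]$ meets $\pi[v_{j'},\lambda_{j'}]$ for some $j'<j$.

Whatever the positions of the earlier intervals are, a given pair is a collision with probability at most $\sum_{j'<j}2\lambda_{j'}/N\le4m/N=\varepsilon$. By the Chernoff bound, the probability of more than $2\varepsilon\rho i$ collisions is at most $e^{-\varepsilon\rho i/3}\le(3nm)^{-i}$. There are at most $(nm)^i$ sequences of length $i$, and $\sum_{i\ge1}3^{-i}<1$. So some list has at most $2\varepsilon\rho i$ collisions for every $i$ and every sequence of length $i$. Such a list can be found by enumerating lists and sequences.

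Given the numbers $\lambda_v$, sort the $k$ positive ones as $\lambda_1\ge\dots\ge\lambda_k$ and put $\lambda_{k+1}=0$. The bound on collisions holds for every prefix. By summation by parts, the total length of the colliding intervals over all maps is at most
\[
\sum_{i=1}^k(\lambda_i-\lambda_{i+1})\cdot2\varepsilon\rho i=2\varepsilon\rho\sum_{i=1}^k\lambda_i\le4n\rho .
\]
For one of the maps it is at most $4n$. Removing its colliding intervals leaves pairwise disjoint ones.
\end{proof}

\end{document}
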